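\documentclass[12pt,reqno]{article}

\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The Sixth Moment of Random Determinants via Cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Beck, Lv, and Potechin for the sixth moment of the determinant of a matrix with i.i.d.\ entries of mean $0$. Expanding the determinant along its last row and column shows that the generating function of these moments satisfies four first-order linear differential equations in the cumulants of the entries. Integrating them gives the formula. The proof needs no combinatorial enumeration and allows an arbitrary third moment from the start.
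\end{abstract}

\section{Introduction}
Exact formulas for the moments of a determinant with i.i.d.\ entries are known in only a few cases. For centered Gaussian entries, all moments have been available since the 1950s \cite{FT52,NRR54}. For general entries of mean $0$ and variance $1$, the value $n!$ of the second moment goes back to Tur\'an, and the fourth moment is due to Nyquist, Rice, and Riordan \cite{NRR54}. Their result was extended to Gram determinants by Dembo \cite{Dem89} and to entries of nonzero mean by Beck \cite{Bec22}.

The sixth moment for entries of mean $0$ was found by Beck, Lv, and Potechin \cite{BLP23}. They write it as a signed sum over $6\times n$ tables of permutations, compare this sum with the Gaussian one by inclusion/exclusion, and count the paths and cycles which arise. A further count of signed derangements handles a nonzero third moment. The same authors later gave a more compact proof \cite[Section 4]{BLP25}, which is the simplest one we know of. It keeps the tables and the inclusion/exclusion, and uses analytic combinatorics to decompose the tables into components. Recently they treated entries of arbitrary mean, with the help of a computer enumeration \cite{BLP26}.

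This paper proves the theorem of \cite{BLP23} without expanding the determinant over permutations. Instead, we compute how the sixth moment changes when one cumulant of the entries is varied.

\subsection{The Fourth Moment and Cumulants}
The fourth moment suggests why cumulants are the right variables. We follow the notation of \cite{BLP23}.

\begin{definition}
Let $\Omega$ be a distribution on $\mathbb{R}$ with finite sixth moment, and let $m_j$ denote its $j$th moment. For an $n\times n$ matrix $M$ with independent entries of law $\Omega$ and for $k\le 6$, put
\[
f_k(n)=E\left[\det(M)^k\right],\qquad F_k(t)=\sum_{n=0}^{\infty}\frac{f_k(n)}{(n!)^2}\,t^n.
\]
The empty determinant is $1$, and all series in $t$ are formal.
\end{definition}

When $m_1=0$ and $m_2=1$, the result of \cite{NRR54} reads $F_4(t)=e^{(m_4-3)t}(1-t)^{-3}$. Here $(1-t)^{-3}$ is the Gaussian answer and $m_4-3$ is the fourth cumulant. So differentiating $F_4$ with respect to the fourth cumulant just multiplies it by $t$. We show that $F_6$ obeys rules which are almost as simple.

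\subsection{Our Results}
Our contribution is a new proof of the following theorem. Write
\[
G(t)=\sum_{i=0}^{\infty}\frac{(i+1)(i+2)(i+4)!}{48}\,t^i.
\]

\begin{theorem}[Beck, Lv, and Potechin \cite{BLP23}]\label{thm:main}
Suppose that $m_1=0$ and $m_2=1$, and let
\[
q_3=m_3^2,\qquad q_4=m_4-3,\qquad q_6=m_6-10m_3^2-15m_4+30.
\]
Then
\[
F_6(t)=\frac{e^{q_6t}\,(1+q_3t)^{10}}{(1-q_4t)^{15}}\;G\!\left(\frac{t}{(1-q_4t)^3}\right).
\]
\end{theorem}

Expanding $(1+q_3t)^{10}$ and $(1-q_4t)^{-15-3i}$ by the binomial theorem gives the moments themselves.

\begin{corollary}[\cite{BLP23}]
Under the same assumptions,
\[
f_6(n)=(n!)^2\sum_{j=0}^{n}\sum_{i=0}^{j}\sum_{k=0}^{n-j}\frac{(i+1)(i+2)(i+4)!}{48\,(n-j-k)!}\binom{10}{k}\binom{14+j+2i}{j-i}q_6^{n-j-k}q_4^{j-i}q_3^k.
\]
\end{corollary}

\begin{remark}
Theorem \ref{thm:main} covers both generating function theorems of \cite{BLP23}, the one for $m_3=0$ and the one for arbitrary $m_3$. The asymptotic expansion of $f_6(n)$ is deduced there from this formula by Borinsky's calculus \cite{Bor18}, and we do not repeat that step.
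\end{remark}

\begin{remark}
We take from \cite{BLP23} the idea of using the Gaussian case as the reference point. The tools in Section \ref{sec:prelim} are classical. The differentiation rule \eqref{eq:rule} is the infinitesimal form of the operator identity behind the Edgeworth series (see \cite{Wal58}). Cumulant expansions are a standard device in random matrix theory \cite{KKP96}, and cumulants also enter Afanasiev's asymptotic analysis of characteristic polynomials \cite{Afa19}. Row and column expansions were used by G\"otze and K\"osters \cite{GK09} to obtain recurrences for second-order moments of characteristic polynomials of Wigner matrices. What appears to be new is that these tools give a closed system of equations for $F_6$, namely Lemma \ref{lem:system}.
\end{remark}

\section{Preliminaries}\label{sec:prelim}
We need two definitions and three short lemmas. In order to differentiate freely, we regard the cumulants as indeterminates.

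\begin{definition}
Let $\kappa_2,\dots,\kappa_6$ be indeterminates and write $\partial_r=\partial/\partial\kappa_r$. Define polynomials $m_0,m_1,m_2,\dots$ in these indeterminates by
\begin{equation}\label{eq:cumulants}
\sum_{j=0}^{\infty}m_j\frac{z^j}{j!}=\exp\left(\sum_{r=2}^{6}\kappa_r\frac{z^r}{r!}\right).
\end{equation}
\end{definition}

Thus $m_0=1$, $m_1=0$, $m_2=\kappa_2$, $m_3=\kappa_3$, and
\[
m_4=\kappa_4+3\kappa_2^2,\qquad m_5=\kappa_5+10\kappa_2\kappa_3,\qquad m_6=\kappa_6+15\kappa_2\kappa_4+10\kappa_3^2+15\kappa_2^3.
\]
The cumulants of a distribution $\Omega$ of mean $0$ are the values of $\kappa_2,\dots,\kappa_6$ at which $m_2,\dots,m_6$ equal the moments of $\Omega$. In the setting of Theorem \ref{thm:main} they satisfy
\begin{equation}\label{eq:values}
\kappa_2=1,\qquad \kappa_3^2=q_3,\qquad \kappa_4=q_4,\qquad \kappa_6=q_6.
\end{equation}

\begin{definition}
For distinct variables $x_1,\dots,x_\ell$, set $E[x_1^{a_1}\cdots x_\ell^{a_\ell}]=m_{a_1}\cdots m_{a_\ell}$, and extend $E$ linearly to polynomials with real coefficients.
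\end{definition}

From now on $M$ is an $n\times n$ matrix of distinct variables, so $f_6(n)=E[\det(M)^6]$ is a polynomial in $\kappa_2,\dots,\kappa_6$. Since $\det(M)^6$ has degree $6$ in each entry, substituting the cumulants of $\Omega$ recovers the actual sixth moment. We write $C_{ij}(M)$ for the signed cofactor of the entry $M_{ij}$.

\begin{lemma}\label{lem:derivative}
For $2\le r\le 6$ and $n\ge 0$,
\[
\partial_r f_6(n)=\binom{6}{r}\sum_{i,j=1}^{n}E\left[C_{ij}(M)^r\det(M)^{6-r}\right],
\]
and the $n^2$ terms of the sum are equal.
\end{lemma}

\begin{proof}
Applying $\partial_r$ multiplies the right side of \eqref{eq:cumulants} by $z^r/r!$. Hence $\partial_r m_j=\binom{j}{r}m_{j-r}$ for $j\ge r$, and $\partial_r m_j=0$ for $j<r$. By the product rule,
\begin{equation}\label{eq:rule}
\partial_r E[P]=\frac{1}{r!}\sum_{i,j=1}^{n}E\left[\frac{\partial^r P}{\partial M_{ij}^r}\right]
\end{equation}
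for every monomial $P$ in the entries of $M$, and therefore for every real polynomial $P$. Take $P=\det(M)^6$. As a function of $M_{ij}$, the determinant is affine with slope $C_{ij}(M)$, which gives the formula. The terms are equal because permuting the rows and columns of $M$ changes neither $E$ nor $\det(M)^6$.
\end{proof}

For $n\ge 1$, split off the last row and column:
\[
M=\begin{pmatrix}B&u\\ v^{T}&x\end{pmatrix}.
\]
Let $E'$ denote $E$ applied to the variables $x,u_i,v_j$ only, with the entries of $B$ treated as constants.

\begin{lemma}\label{lem:border}
For $s\in\{1,2,3\}$,
\[
E'\left[\det(M)^s\right]=m_s\det(B)^s+(-1)^s m_s^2\sum_{i,j=1}^{n-1}C_{ij}(B)^s.
\]
\end{lemma}

\begin{proof}
Expansion along the last row and column gives
\[
\det(M)=x\det(B)-\sum_{i,j=1}^{n-1}u_iv_j\,C_{ij}(B).
\]
Each term contains exactly one variable from the last column and exactly one from the last row (the variable $x$ counts for both), and these determine the term. Consider a product of $s$ terms. Since $m_1=0$, it contributes nothing if one of the variables $x,u_i,v_j$ occurs exactly once. But a list of at most three items in which no item occurs exactly once is constant. So in a contributing product, all factors use the same variable from the last column and the same variable from the last row. Only the $s$th powers of single terms remain.
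\end{proof}

The last ingredient is the well-known Gaussian case \cite{FT52,NRR54}. Its usual proof is recalled in Appendix \ref{sec:gaussian}.

\begin{lemma}\label{lem:gaussian}
At $\kappa_3=\kappa_4=\kappa_5=\kappa_6=0$, we have $F_6(t)=G(\kappa_2^3t)$.
\end{lemma}

\section{Proof of Theorem \ref{thm:main}}
The proof rests on one observation: the sum of cofactor powers in Lemma \ref{lem:border} is the one which Lemma \ref{lem:derivative} produces for a matrix of size $n-1$.

\begin{lemma}\label{lem:system}
The series $F_6$ satisfies
\begin{align}
\partial_6F_6&=tF_6,\label{eq:six}\\
\partial_5F_6&=0,\label{eq:five}\\
\partial_4F_6&=t\left(15\kappa_2F_6+\kappa_2^2\,\partial_2F_6\right),\label{eq:four}\\
\partial_3F_6&=t\left(20\kappa_3F_6-\kappa_3^2\,\partial_3F_6\right).\label{eq:three}
\end{align}
\end{lemma}

\begin{proof}
Let $n\ge1$ and $0\le s\le 3$. Since $C_{nn}(M)=\det(B)$, Lemma \ref{lem:derivative} gives
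\[
\frac{1}{n^2}\,\partial_{6-s}f_6(n)=\binom{6}{s}E\left[\det(B)^{6-s}\det(M)^s\right].
\]
For $s=0$ the right side is $f_6(n-1)$. For $s\geq 1$, apply $E'$ first and use Lemma \ref{lem:border}. For $s=1$ the result is $0$, as $m_1=0$. For $s\in\{2,3\}$ we have $m_s=\kappa_s$, so
\begin{align}
\frac{1}{n^2}\,\partial_{6-s}f_6(n)
&=\binom{6}{s}\kappa_s f_6(n-1)+(-1)^s\kappa_s^2\binom{6}{s}\sum_{i,j=1}^{n-1}E\left[C_{ij}(B)^s\det(B)^{6-s}\right]\notag\\
&=\binom{6}{s}\kappa_s f_6(n-1)+(-1)^s\kappa_s^2\,\partial_sf_6(n-1),\label{eq:recurrence}
\end{align}
where the last step is Lemma \ref{lem:derivative} for $B$. In each of the four cases, multiply by $t^n/((n-1)!)^2$ and sum over $n\ge1$, noting that $f_6(0)=1$ is constant.
\end{proof}

It remains to integrate these equations.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define a series $H$ by
\begin{equation}\label{eq:factor}
F_6=e^{\kappa_6t}\,(1+\kappa_3^2t)^{10}\,H.
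\end{equation}
Equations \eqref{eq:six} and \eqref{eq:five} say that $\partial_6H=\partial_5H=0$. Equation \eqref{eq:three}, written as $(1+\kappa_3^2t)\,\partial_3F_6=20\kappa_3tF_6$, says that $\partial_3H=0$. Hence $H=H(\kappa_2,\kappa_4)$ is a series in $t$ whose coefficients are polynomials in $\kappa_2$ and $\kappa_4$ alone. By \eqref{eq:four} and Lemma \ref{lem:gaussian},
\[
\partial_4H=15t\kappa_2H+t\kappa_2^2\,\partial_2H,\qquad H(\kappa_2,0)=G(\kappa_2^3t).
\]

Let $y$ be a new indeterminate and put $w=1/(1-yt)$, so that $dw/dy=tw^2$. Because the coefficients of $H$ are polynomials, $H(w,\kappa_4-y)$ is a well-defined series in $t$ with coefficients in $\mathbb{R}[\kappa_4,y]$. The chain rule gives
\[
\frac{d}{dy}\Big(w^{15}H(w,\kappa_4-y)\Big)=w^{15}\Big(15twH+tw^2\,\partial_2H-\partial_4H\Big)=0,
\]
where $H$ and its derivatives are evaluated at $(w,\kappa_4-y)$. So $w^{15}H(w,\kappa_4-y)$ takes the same value at $y=0$ and at $y=\kappa_4$. That is,
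\[
H(1,\kappa_4)=\frac{1}{(1-\kappa_4t)^{15}}\,H\!\left(\frac{1}{1-\kappa_4t},\,0\right)=\frac{1}{(1-\kappa_4t)^{15}}\,G\!\left(\frac{t}{(1-\kappa_4t)^3}\right).
\]
Substituting this and the values \eqref{eq:values} into \eqref{eq:factor} proves the theorem.
\end{proof}

\begin{example}
The recurrence \eqref{eq:recurrence} can be checked by hand for $n=2$. We have $f_6(1)=m_6$, and expanding $(ad-bc)^6$ gives $f_6(2)=2m_6^2+30m_2^2m_4^2-20m_3^4$. Therefore
\[
\tfrac14\,\partial_4f_6(2)=15\kappa_2m_6+\kappa_2^2\cdot15m_4,\qquad
\tfrac14\,\partial_3f_6(2)=20\kappa_3m_6-\kappa_3^2\cdot20m_3.
\]
This agrees with \eqref{eq:recurrence}, since $\partial_2m_6=15m_4$ and $\partial_3m_6=20m_3$.
\end{example}

\begin{remark}
With the exponent $4$ in place of $6$, the cases $s=0$ and $s=1$ in the proof of Lemma \ref{lem:system} give $\partial_4F_4=tF_4$ and $\partial_3F_4=0$. So $F_4$ is $e^{\kappa_4t}$ times its Gaussian value, which is the formula of Nyquist, Rice, and Riordan.
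\end{remark}

\appendix
\section{Direct proof of Lemma \ref{lem:gaussian}}\label{sec:gaussian}
\begin{proof}
Let $M$ have independent $N(0,1)$ entries. By Gram--Schmidt, $\det(M)^2$ is the product over $i$ of the squared distance from row $i$ to the span of the earlier rows. That span almost surely has dimension $i-1$. By rotation invariance, conditionally on the earlier rows, the squared distance is a $\chi^2$ variable with $d=n-i+1$ degrees of freedom, whose third moment is $d(d+2)(d+4)$.

The distribution $N(0,\kappa_2)$ has $\kappa_3=\dots=\kappa_6=0$, and scaling shows that for this distribution
\[
\frac{f_6(n)}{(n!)^2}=\frac{\kappa_2^{3n}}{(n!)^2}\prod_{d=1}^{n}d(d+2)(d+4)=\kappa_2^{3n}\,\frac{(n+1)(n+2)(n+4)!}{48}.
\]
This holds for all $\kappa_2>0$, so it is an identity of polynomials.
\end{proof}

\end{document}
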